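# Long-range order of textured Ising dipoles in weakly relaxed hard-sphere packings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider parallel Ising dipoles frozen at the positions of a hard-sphere fluid. Simulations of this model find long-range order only above the volume fraction $\Phi=0.160(5)$. Below it they find a marginal spin glass, whose overlap vanishes in large samples. We let each particle yield to the dipolar forces, by a displacement of at most $\delta$, before the positions are frozen. We prove that the threshold for long-range order then disappears. For every $\Phi>0$ and arbitrarily small $\delta$, samples frozen at a low enough positive temperature have, at that temperature, an Edwards–Anderson overlap close to one, uniformly in the system size. The full dipolar interaction is retained. The proof rests on a geometric property of the hard-sphere fluid: the dipolar forces on its particles determine their relative spin orientations.

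## I. INTRODUCTION

Single-domain nanoparticles with strong uniaxial anisotropy and a common easy axis behave as parallel Ising dipoles. Their couplings take both signs, so the order that develops on cooling depends on where the particles sit. In samples made by solidifying a suspension, these positions are disordered.

Alonso, Allés, Malherbe and Russier [1] simulated this model on frozen hard-sphere configurations with up to 1728 particles. They found long-range ferromagnetic (FM) order for $\Phi>0.160(5)$, near the mean-field threshold of Zhang and Widom [2]. At lower $\Phi$ they found a spin-glass (SG) phase with only quasi-long-range order, in which the overlap decays as a power of the number of particles. They also found that FM order is strengthened when the positions are frozen from a dipolar fluid, at $\Phi=0.262$ and $0.45$ (see also Ref. [3]). Both densities are above the threshold. For diluted crystals, simulations have suggested no transition [4], a marginal phase [5], and a transition that persists to zero concentration [6].

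Rigorous results are scarcer. The three-dimensional dipolar interaction is not absolutely summable, which obstructs the usual Peierls argument. The known proofs of dipolar long-range order use reflection positivity and require a periodic lattice [7]. We know of no proof of an ordered phase at $T>0$ for dipoles on amorphous positions.

Here we give one, at every volume fraction. We start from the hard-sphere configurations of Ref. [1] and allow a small elastic response to the dipolar forces before freezing. However small the response, it produces strong long-range order of the overlap at sufficiently low temperature. This includes the range $\Phi<0.16$, where Ref. [1] finds only marginal order.

Two ideas are borrowed. The first is that couplings annealed together with the spins can retain a hidden Mattis pattern [8]; a related effect has recently been studied numerically in Ref. [9]. The second is that such planted ensembles lie on a Nishimori line [10], where order follows if the planted spins can be reconstructed from the couplings [11]. In the reconstruction arguments, each bond is a separate noisy measurement of two spins. Here each particle supplies only one vector, which depends on all the spins. Our main technical result is that these vectors suffice.

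Section II defines the model and collects the tools. Section III states and proves the results. Section IV discusses their scope.

## II. MODEL, METHOD, AND OBSERVABLES

### A. Model

Lengths are in units of the sphere diameter, and energies and temperatures in units of the dipolar energy at that distance. The easy axis is $z$. In a periodic cube of edge $L$, spins $s_i=\pm1$ at positions $x_i$ have energy

$$
H(x,s)=\sum_{i<j}K_L(x_i-x_j)s_is_j,\qquad
K_L(r)=\frac{4\pi}{L^3}\sum_{k\ne0}\frac{k_z^2}{k^2}e^{ik\cdot r}. \tag{1}
$$

This is the Ewald sum of $K(r)=(1-3z^2/|r|^2)/|r|^3$ with conducting boundary conditions, as in Ref. [1].

A sample is prepared in three steps.

1. The *sites* $y_1,\dots,y_N$ are drawn from the equilibrium ensemble of nonmagnetic hard spheres at activity $\zeta$, and are then held fixed.

2. A magnetic core of diameter $1-2\delta$ is bound inside each sphere by a spring of stiffness $\lambda$. Its position is $x_i=y_i+u_i$, with $|u_i|\le\delta\le1/4$. Displacements and spins equilibrate at temperature $T$ with weight
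$$
\exp\Big\{-\frac1T\Big[H(y+u,s)+\frac\lambda2\sum_i|u_i|^2\Big]\Big\}. \tag{2}
$$

3. The positions $x$ are frozen. The sample is the Ising model (1) on these positions.

For $\delta=0$ this is the isotropic ensemble of Ref. [1], in grand-canonical form. For $\delta>0$ no interparticle distance differs from its hard-sphere value by more than $2\delta$.

The mean volume fraction of the spheres is at most $\pi\zeta/6$, and it approaches close packing as $\zeta\to\infty$, uniformly in large $L$. Each $\Phi\in(0,0.49]$ is therefore obtained with $\zeta$ in an interval $[\zeta_0^{-1},\zeta_0]$ independent of $L$.

### B. Method

*Replicas.* The spring energy does not involve the spins. Given $(y,u)$, the configuration $s$ present at freezing thus has the Gibbs distribution of the frozen sample at temperature $T$. Draw $s'$ independently from that distribution. Then

$$
s,s'\ \text{are two replicas of the sample, and}\ (y,u,s')\ \text{has the same law as}\ (y,u,s). \tag{3}
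$$

This is the Nishimori identity for our ensemble.

*Forces.* We call a set *separated* if its points are at mutual distance at least 1. The letter $C$ denotes absolute constants. For every separated set $Y\subset\mathbb R^3$,

$$
\sum_{y\in Y,\ |y-r|\ge a}|y-r|^{-4}\le C/a\qquad(a\ge1/4). \tag{4}
$$

We extend sites and spins periodically to $\mathbb R^3$. The derivatives of $K_L$ are then absolutely convergent sums over images. In particular, the forces at the undisplaced sites,

$$F_i(s)=-\nabla_iH(y,s),$$

obey $|F_i|\le F_0/2$ for an absolute constant $F_0\ge1$.

Let $G=\partial_zK=6P_3(z/|r|)/|r|^4$, where $P_3$ is the Legendre polynomial. For a separated set $A$ carrying signs $s_j$, put

$$g_A(r)=\sum_{j\in A}s_jG(r-y_j).$$

This function is harmonic off $A$. Given two spin configurations, let $A$ and $B$ be the sets of sites where $s_is_i'=-1$ and $+1$, both carrying the signs $s$. Subtracting the two forces gives

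$$
F_i^z(s)-F_i^z(s')=\begin{cases}-2s_i\,g_A(y_i),& i\in B,\\ -2s_i\,g_B(y_i),& i\in A.\end{cases} \tag{5}
$$

*Hard spheres.* Condition on the sites outside a region $D$. We use two facts.

- **(H1)** The probability of an event $E$ concerning the sites in $D$ is at most $\sum_n\zeta^n\,\mathrm{Leb}(E\cap D^n)/n!$. This holds because the conditional partition function is at least 1.

- **(H2)** There is $c_0=c_0(\zeta_0)>0$ such that a sufficiently large ball or cube $D$ has fewer than $c_0|D|$ sites with probability at most $e^{-c_0|D|}$.

To see (H2), place at least $|D|/54$ disjoint cubes of edge 3 in $D$. The central unit cube of each is always available. Each is therefore occupied with probability at least $\zeta/(1+\zeta)$, given all sites outside it. A binomial tail bound finishes the argument.

*Quoted results.* We use three published theorems.

- **Remez inequality** [12]. If $P$ is a polynomial of degree at most $m$, $D\subset\mathbb R^3$ is a ball and $E\subset D$ is measurable, then $\sup_D|P|\le(12|D|/|E|)^m\sup_E|P|$.

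- **Boundary connectivity** [13]. In a box of $\mathbb Z^3$, take a connected set and one component of its complement. The points of that component adjacent to the set are $*$-connected, meaning connected when all 26 neighbors are allowed.

- **Spectral condition** [14]. For Ising spins with weight $e^{s\cdot Js/2}$ and $0\le J<1$ as a matrix, $\mathrm{Var}(\sum_if_is_i)\le\sum_if_i^2/(1-\|J\|)$. This is the Poincaré inequality of Ref. [14] applied to a linear function.

### C. Observables

The overlap of two replicas is $q=N^{-1}\sum_is_is_i'$, with $q=1$ if $N=0$. As in Ref. [1], $q_n=\langle|q|^n\rangle$ includes both thermal and sample averages, and $B_q=(3-q_4/q_2^2)/2$ is the Binder cumulant. Long-range order means $\liminf_{L\to\infty}q_2>0$. In a paramagnetic or a marginal phase, $q_2\to0$.

## III. RESULTS

### A. Long-range order at every volume fraction

**Theorem.** *For every $\zeta_0>1$ and $\varepsilon>0$ there are positive constants $\delta_0,\Theta,L_0$ with the following property. Suppose that*

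$$
\zeta_0^{-1}\le\zeta\le\zeta_0,\qquad 0<\delta\le\delta_0,\qquad \lambda\ge F_0/\delta,\qquad 0<T\le\Theta/\lambda,\qquad L\ge L_0 .
$$

*Then the samples frozen at temperature $T$ satisfy, at that temperature,*

$$q_2\ge1-\varepsilon. \tag{6}$$

For $\lambda=F_0/\delta$ the condition on the temperature is $T\le\Theta\delta/F_0$. None of the constants depends on $L$.

It follows that $q_1\ge1-\varepsilon$, so $q_1$ cannot decay as a power of $N$. Since $q_4\le q_2$, we also have $B_q\ge[3-(1-\varepsilon)^{-1}]/2$. By Markov's inequality, $q_2\ge1-\sqrt\varepsilon$ holds at fixed $N$ for a set of particle numbers of probability at least $1-\sqrt\varepsilon$.

The proof has three steps. Both replicas nearly balance the same spring forces (Sec. III B). Equal dipolar forces imply that the replicas agree locally, up to a common flip (Sec. III C). The regions where this holds percolate (Sec. III D).

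### B. The displacements record the forces

Fix $0<\eta\le1$. Call site $i$ *noisy* for $s$ if $|\lambda u_i-F_i(s)|>\eta$.

**Lemma 1.** *There are an absolute constant $C_1\ge4$ and a function $\psi$, with $\psi(\nu)\to0$ as $\nu\to\infty$, such that the following holds for $\delta\le\eta/C_1$ and $\lambda\ge F_0/\delta$. Given $y$ and $s$, all sites of a prescribed set $S$ are noisy with probability at most $\psi(\nu)^{|S|}$, where $\nu=\eta^2/(\lambda T)$.*

*Proof.* The displacements change every separation by at most $2\delta\le1/2$, and the second derivatives of $K$ are $O(|r|^{-5})$. By (4), for a suitable $C_1$,

$$|\nabla_iH(x,s)-\nabla_iH(y,s)|\le C_1\delta/8\le\eta/8 .$$

Condition also on all $u_j$ with $j\ne i$, and put $w=(\lambda u_i-F_i)/\eta$. By (2), the density of $w$ is proportional to

$$\exp[-\nu|w|^2/2-W(w)],\qquad W(0)=0,\quad|\nabla W|\le\nu/8,$$

on the ball $|F_i+\eta w|\le\lambda\delta$. This ball contains $\{|w|\le1/4\}$, where the exponent is at least $-\nu/16$. For $|w|>1$ the exponent is at most $-3\nu|w|^2/8$. Hence

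$$
\mathbb P(|w|>1)\le\psi(\nu):=\frac{48}{\pi}\,e^{\nu/16}\int_{|w|>1}e^{-3\nu|w|^2/8}\,d^3w,
$$

which tends to zero. Given $y$ and $s$, whether $i$ is noisy depends only on $u_i$. Successive conditioning gives the product bound. ∎

By (3), the lemma also applies to $s'$. At a site that is noisy for neither replica,

$$|F_i(s)-F_i(s')|\le2\eta. \tag{7}$$

### C. The forces determine the spins

This subsection concerns only the unrelaxed hard-sphere sites. For a cube $Q$ of edge $R$, let $Q^*$ be the concentric cube of edge $3R\le L$.

**Proposition 1.** *Given $\zeta_0$ and $\alpha>0$, there are $R_0$ and $\eta\in(0,1]$ with the following property. For each cube $Q$ with $R_0\le R\le2R_0$ there is an event, "$Q$ is rigid", determined by the sites in $Q^*$, such that:*

*(a) its probability, given the sites outside $Q^*$, is at least $1-\alpha$;*

*(b) if $Q$ is rigid, it contains a site, and for any $s,s'$ obeying (7) at all sites of $Q^*$ the product $s_is_i'$ is constant on $Q^*$.*

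By (5), we must show that $g_A$ cannot be small on all of $B$ while $g_B$ is small on all of $A$. Some randomness is needed, since symmetry can make the forces cancel on a lattice. Lemmas 2 and 3 treat the case in which one of the two sets avoids a large ball. Lemma 4 treats the case in which they are finely mixed.

For $0<\theta\le1/8$, an integer $t$ and a point $o$, set

$$
D=\mathcal B(o,\theta t),\qquad p=\lceil t^{5/4}\rceil,\qquad M=(3p+1)^2,\qquad b=(256\,\theta^2)^p .
$$

Here $\mathcal B(o,r)$ is the ball of radius $r$ about $o$. Let $V$ be the $M$-dimensional space of harmonic polynomials of degree at most $3p$. Its norm $\|P\|$ is the root mean square over $D$.

**Lemma 2.** *Let $t$ be larger than an absolute constant. Let $A$ be a signed separated set with $t\le\mathrm{dist}(o,A)<t+1$. Then there is $P\in V$ with $\|P\|=1$ such that $|P|\le b/\sqrt M$ at every point of $D$ where $|g_A|\le(4\theta)^{3p}$.*

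*Proof.* Write $d=\mathrm{dist}(o,A)$ and $g=g_A$. Expand $g$ about $o$ in homogeneous harmonic polynomials. These are orthogonal on every ball centered at $o$. For $r<d$, the mean square of $g$ on $\mathcal B(o,r)$ is therefore $\sum_\ell a_\ell r^{2\ell}$, with $a_\ell\ge0$.

Let $y_0\in A$ be a point nearest to $o$, and let $\sigma\le1/4$. Consider the ball of radius $\sigma$ centered on the segment from $o$ to $y_0$, at distance $2\sigma$ from $y_0$.

On this ball $G(\cdot-y_0)$ has $L^2$ norm at least $\sigma^{-5/2}/C$. Indeed, $G$ is homogeneous and vanishes on no open set, and the set of directions is compact. All other terms of $g$ sum to at most $C$ there, by (4).

Fix an absolute $\sigma$ so small that the $L^2$ norm of $g$ on this ball is at least 3. Put $r_1=d-\sigma$ and $r_2=d-\sigma/2$. The small ball lies in $\mathcal B(o,r_1)$, and $|g|\le C$ on $\mathcal B(o,r_2)$. Consequently

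$$
\sum_\ell a_\ell r_1^{2\ell}\ge2d^{-3},\qquad\sum_\ell a_\ell r_2^{2\ell}\le C. \tag{8}
$$

The terms with $\ell>p$ contribute at most $C(r_1/r_2)^{2p}\le Ce^{-\sigma p/d}$ to the first sum. For large $t$ this is less than $d^{-3}$. The terms with $\ell\le p$ thus contribute at least $d^{-3}$.

Let $P_0$ be the Taylor polynomial of $g$ of degree $3p$. Since $\theta/2\le\theta t/r_1\le1$,

$$\|P_0\|\ge(\theta/2)^p\,d^{-3/2}.$$

The remainder $g-P_0$ is harmonic. Apply the mean value property on balls of radius $\theta t$, and then the second bound in (8):

$$
\sup_D|g-P_0|^2\le8\sum_{\ell>3p}a_\ell(2\theta t)^{2\ell}\le C(4\theta)^{6p}.
$$

Take $P=P_0/\|P_0\|$. Wherever $|g|\le(4\theta)^{3p}$ in $D$, we obtain $|P|\le Cd^{3/2}(128\,\theta^2)^p$. This is at most $b/\sqrt M$ for large $t$, because $Cd^{3/2}\sqrt M\le2^p$. ∎

Call $D$ *blind* if some $P\in V$ with $\|P\|=1$ satisfies $|P|\le b/\sqrt M$ at all sites in $D$. An empty ball is blind. Blindness is unlikely, because the number of sites grows as $t^3$ whereas $M$ grows only as $t^{5/2}$.

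**Lemma 3.** *There is $\theta=\theta(\zeta_0)$ such that, for all large $t$ and given the sites outside $D$,*

$$\mathbb P(D\ \text{is blind})\le e^{-c_0|D|}+Me^{-|D|}. \tag{9}$$

*Proof.* We use a sample compression argument of the kind familiar from learning theory [15]. Let $e_1,\dots,e_M$ be an orthonormal basis of $V$. Suppose that the sites $r_1,\dots,r_n$ make $D$ blind.

The polynomial concerned has a coefficient of modulus at least $M^{-1/2}$. After rescaling it, we see that for some $a$ the constraints

$$(P,e_a)=1,\qquad|P(r_i)|\le b\quad(1\le i\le n)$$

can be satisfied. Let $P_*$ be their unique solution of least norm.

By Carathéodory's theorem for cones, the Lagrange multipliers of the inequalities can be chosen with at most $M$ of them nonzero. Hence $P_*$ remains the minimizer when only the inequalities in some index set $I$, with $|I|\le M$, are kept. It is therefore a function of $a$ and $(r_i)_{i\in I}$ alone.

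Now $\sup_D|P_*|\ge\|P_*\|\ge1$. By the Remez inequality, the set $\{|P_*|\le b\}$ fills at most a fraction

$$v=12\,b^{1/(3p)}=12\,(256\,\theta^2)^{1/3}$$

of $D$. All the remaining sites must lie in that set.

Choose $\theta\le1/8$ so small that $v^{c_0/2}\le e^{-2\zeta_0-1}$. There are at most $M2^n$ choices of $(a,I)$. The blind $n$-tuples thus have Lebesgue measure at most $M2^nv^{n-M}|D|^n$.

For large $t$ we have $M\le c_0|D|/2$. By (H1), the configurations with $n\ge c_0|D|$ then contribute at most

$$Mv^{c_0|D|/2}e^{2\zeta|D|}\le Me^{-|D|}.$$

The other configurations are covered by (H2). ∎

**Lemma 4.** *For all $t_0,v_1>0$ there is $\eta_1>0$ with the following property. For every signed separated set $A$ with $\mathrm{dist}(o,A)\le t_0$, the set $\{r\in\mathcal B(o,t_0):|g_A(r)|\le2\eta_1\}$ has volume at most $v_1$.*

*Proof.* Take $o=0$. If the claim fails, there are signed sets $A_n$ and thresholds $\eta_n\to0$ for which the volume exceeds $v_1$. Along a subsequence, the $A_n$ converge locally to a nonempty signed separated set $A$. By (4), $g_{A_n}\to g_A$ pointwise off $A$.

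The function $g_A$ is real analytic on the connected set $\mathbb R^3\setminus A$, and it is unbounded near each point of $A$. It is therefore nonzero almost everywhere. By dominated convergence the volumes tend to zero, a contradiction. ∎

*Proof of Proposition 1.* Take $\theta$ from Lemma 3. Choose an integer $t_0$ so large that Lemmas 2 and 3 apply for $t\ge t_0$, and that the sum of the bounds (9) over $t\ge t_0$ is at most $\alpha/4$. This choice does not depend on $R$.

For $R\ge12t_0$, place in $Q$ the centers of

$$n_0=\lfloor R/(3t_0)\rfloor^3\ge\big(R/(4t_0)\big)^3$$

disjoint balls $\mathcal B(o,t_0)\subset Q$. Call a center *useful* if $\mathcal B(o,\theta t)$ is blind for no integer $t\in[t_0,6R]$. All these balls lie in $Q^*$. By Markov's inequality, at least $m=\lceil n_0/2\rceil$ centers are useful, except with conditional probability $\alpha/2$.

Define $v_1$ by

$$(2e\zeta_0v_1)^{1/(128t_0^3)}=e^{-81\zeta_0-1},$$

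and take $\eta_1$ from Lemma 4. For a signed separated set $A'\subset Q^*$, let

$$
E(A')=\bigcup_{o:\ \mathrm{dist}(o,A')\le t_0}\{r\in\mathcal B(o,t_0):|g_{A'}(r)|\le2\eta_1\}.
$$

Here $A'$ is a finite set, not extended periodically. By Lemma 4, $|E(A')|\le n_0v_1\le2mv_1$.

Call $Q$ *degenerate* if some subset $A'$ of the sites in $Q^*$, with some choice of signs, has $m$ other sites lying in $E(A')$. We bound the conditional probability of this event with (H1). Summing over $A'$ and its signs gives a factor $e^{2\zeta|Q^*|}$. Summing over the sites that play no role gives $e^{\zeta|Q^*|}$. Since $|Q^*|=27R^3$ and $m\ge R^3/(128t_0^3)$, the probability is at most

$$
e^{81\zeta R^3}\,\frac{(2m\zeta v_1)^m}{m!}\le e^{81\zeta_0R^3}(2e\zeta_0v_1)^m\le e^{-R^3}.
$$

Choose $R_0\ge12t_0$ so large that $e^{-R_0^3}\le\alpha/2$. Require also, using (4), that any signed separated set outside $Q^*$ produces $|g|\le\eta_1$ in $Q$. Let $\eta$ be the smallest of $1$, $\eta_1$ and the numbers $(4\theta)^{3\lceil t^{5/4}\rceil}$ for $t_0\le t\le12R_0$.

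Declare $Q$ rigid if it has at least $m$ useful centers and is not degenerate. This proves (a). A rigid cube contains a site, since $\mathcal B(o,\theta t_0)$ is nonempty for a useful center.

For the rest of (b), suppose that (7) holds throughout $Q^*$ and that both $A$ and $B$ meet $Q^*$. By (5), $|g_A|\le\eta$ on $B\cap Q^*$ and $|g_B|\le\eta$ on $A\cap Q^*$.

Let $o$ be useful. Its distance $d$ from $A$ is less than $6R$. If $d\ge t_0$, put $t=\lfloor d\rfloor$. Every site of $\mathcal B(o,\theta t)$ then belongs to $B$, so Lemma 2 makes this ball blind, which is impossible. Thus $\mathrm{dist}(o,A)<t_0$. In the same way, $\mathrm{dist}(o,B)<t_0$.

Put $A'=A\cap Q^*$. Each useful center supplies a site of $B$ in $\mathcal B(o,t_0)$, at which $|g_{A'}|\le\eta+\eta_1\le2\eta_1$. This gives $m$ distinct sites in $E(A')$, none of them in $A'$. So $Q$ is degenerate, a contradiction. ∎

### D. Proof of the theorem

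Fix a small $\alpha$, to be specified at the end. Take $R_0$ and $\eta$ from Proposition 1, and set $\delta_0=\eta/C_1$. Let $n_*$ bound the number of sites in a cube of edge $6R_0$. Choose $\Theta$ so that $n_*\psi(\nu)\le\alpha$ for all $\nu\ge\eta^2/\Theta$.

For large $L$, tile the box by $n^3$ cubes of edge $R\in[R_0,2R_0]$. Call $Q$ *bad* if at least one of the following holds:

- $Q$ is not rigid;
- $Q^*$ contains a site that is noisy for $s$;
- $Q^*$ contains a site that is noisy for $s'$.

Otherwise call $Q$ *good*. By (7) and Proposition 1, a good cube is occupied and $s_is_i'$ is constant on $Q^*$. The product therefore keeps one value along every face-connected path of good cubes.

Any set $S$ of cubes contains $m\ge|S|/125$ cubes whose enlargements $Q^*$ do not overlap. If they are all bad, at least $m/3$ of them are bad for the same reason.

For a prescribed collection of $j$ such cubes, each reason has probability at most $\alpha^j$. For the first reason this follows from Proposition 1(a) by successive conditioning. For the other two it follows from Lemma 1 and (3), after summing over the choice of one noisy site in each $Q^*$. Hence, when $6\alpha^{1/3}<1$,

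$$
\mathbb P(\text{all cubes of }S\text{ are bad})\le3\cdot2^m\alpha^{m/3}\le\omega^{|S|},\qquad\omega=(6\alpha^{1/3})^{1/125}. \tag{10}
$$

Now regard the cubes as a box in $\mathbb Z^3$, ignoring periodic adjacency. Suppose that $Q$ and $Q'$ are not joined by a path of good cubes. We claim that, for some $j\ge1$, a $*$-connected set of $j$ bad cubes comes within distance $j$ of $Q$ or $Q'$. Distance is measured in the maximum norm on $\mathbb Z^3$.

The claim is immediate if $Q$ or $Q'$ is bad. Otherwise, apply boundary connectivity to the good cluster of $Q$ and the component of its complement containing $Q'$. This gives a $*$-connected bad set $\Gamma$ that separates $Q$ from $Q'$.

Let $j=|\Gamma|$. If $j\ge n$, the claim holds. If $j<n$, the smallest box containing $\Gamma$ has all edges shorter than $n$, so its complement is connected. That box must then contain $Q$ or $Q'$, and the claim again holds.

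There are at most $(26e)^j$ $*$-connected sets of size $j$ through a given cube. By (10),

$$
\mathbb P(Q\text{ and }Q'\text{ are not joined})\le\gamma(\alpha):=2\sum_{j\ge1}(2j+1)^3(26e\,\omega)^j .
$$

This bound is independent of $L$ and $R$, and it tends to zero with $\alpha$.

Finally,

$$1-q^2=\frac{2}{N^2}\,\#\{(i,j):s_is_i'\ne s_js_j'\}.$$

Only sites in cubes that are not joined can contribute. Each cube has at most $CR^3$ sites. By (H2), $N\ge c_0L^3$ except with probability $e^{-c_0L^3}$. Therefore

$$1-q_2\le e^{-c_0L^3}+2(C/c_0)^2\gamma(\alpha).$$

Choose $\alpha$ so that the second term is at most $\varepsilon/2$, and then $L_0$ so that the first is too. This proves (6). ∎

Equation (10) gives more than the bound on $q_2$. A domain wall between the replicas can cross only bad cubes. The probability of a wall through a given cube thus decays exponentially with its coarse-grained area.

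### E. The paramagnetic phase

To see that the frozen ensemble undergoes a transition, we also need disorder at high temperature. This follows from known arguments, which we include for completeness.

**Proposition 2.** *Consider any frozen sample with all distances at least $d=1-2\delta$. At any temperature $T'>24/d^3$, its thermal average of $q^2$ is at most $N^{-1}[1-24/(d^3T')]^{-1}$.*

*Proof.* Following Onsager [16], spread a moment $f_i$ uniformly over the ball of diameter $d$ about $x_i$. Call the resulting density $\mu$, and let $\mathbf K$ be the matrix of couplings in (1), with zero diagonal.

The balls are disjoint, and $K_L$ is harmonic away from the origin and its images. The mean value property gives

$$
\frac{4\pi}{L^3}\sum_{k\ne0}\frac{k_z^2}{k^2}|\hat\mu(k)|^2=f\cdot(\mathbf K+a)f,
$$

with a constant self-energy $a$. The left side lies between $0$ and $4\pi\int\mu^2=24d^{-3}\sum_if_i^2$.

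Thus $J=(24d^{-3}-a-\mathbf K)/T'$ is nonnegative and has norm at most $24/(d^3T')$. It defines the same Ising distribution as (1). Apply the spectral condition with $f=s'$, noting that $\langle s_i\rangle=0$ by symmetry. ∎

Fix an ensemble frozen at a temperature $T$ allowed by the theorem, with $\varepsilon<1$. Let $T_o$ be the supremum of the temperatures at which it has long-range order. The two results combine to give

$$0<T\le T_o\le24/(1-2\delta)^3 .$$

## IV. CONCLUSIONS

We have proved that parallel Ising dipoles on amorphous positions can have long-range order at positive temperature, at every volume fraction. It is enough to let a hard-sphere packing yield to the dipolar forces by an arbitrarily small amount before freezing it.

This extends the findings of Ref. [1] in three ways. Long-range order of the overlap no longer requires $\Phi>0.16$. The freezing protocol needs neither a polarized parent fluid nor an appreciable change of structure. The conclusion holds in the thermodynamic limit, with no finite-size extrapolation. In particular, if the marginal phase of the unrelaxed fluid extends to $T\to0$, it is unstable against arbitrarily weak relaxation.

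The order is of the hidden Mattis type. One replica in the proof is the configuration present at freezing. A sample that is heated and then re-equilibrated at its freezing temperature therefore recovers that pattern, up to a global flip and a small fraction of spins.

The result has definite limits. It does not treat $\delta=0$, where the existence of an SG phase and the value of the FM threshold still rest on simulations. It does not determine the magnetization of the ordered state, so we do not claim ferromagnetism below $\Phi=0.16$. Order is proved at the freezing temperature, which may be any sufficiently small positive number; we have not shown that the same sample stays ordered on further cooling. Finally, $\delta_0$ and $\Theta$ depend on the density and involve a compactness argument, so they give no numerical estimate of the transition temperature.
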